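\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{notation}[equation]{Notation}
\newtheorem{eg}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{On the orders and sections of non-CCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is CCA if the colour-preserving automorphisms of its connected Cayley graphs are all affine. Hujdurovi\'c, Kutnar, Morris and Morris showed that a non-CCA group of odd order involves either a semi-wreathed product or the nonabelian group of order~$21$, and used this to find the orders of all non-CCA groups. We replace their inductive proof with a short, direct one, which uses the same single consequence of the classification of finite simple groups. Brief proofs of the other parts of their main theorem are included.
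\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{defns}
Groups are always finite. Suppose $S = S^{-1}$ generates~$G$, and $\varphi$ is a permutation of~$G$.
\begin{itemize}
\item The connected \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$. For $x \in G$ and $s \in S$, an edge of \emph{colour} $\{s^{\pm1}\}$ joins $x$ to~$xs$.
\item We say $\varphi$ \emph{carries} $s$ to~$s'$ if $\{\varphi(xs^{\pm1})\} = \{\varphi(x)\,(s')^{\pm1}\}$ for all $x \in G$.
\item $\varphi$ is a \emph{colour-permuting} automorphism of $\Cay(G;S)$ if it carries each $s \in S$ to some $s' \in S$. It is \emph{colour-preserving} if we can always take $s' = s$, that is, if $\varphi(xs) \in \{\varphi(x)\,s^{\pm1}\}$ for all $x \in G$ and $s \in S$.
\item $\varphi$ is \emph{affine} if it has the form $x \mapsto g\,\alpha(x)$, with $g \in G$ and $\alpha \in \Aut G$. Equivalently, $\varphi$ normalizes the group of left translations.
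\item $G$ is \emph{CCA} (respectively, \emph{strongly CCA}) if, for every such~$S$, all colour-preserving (respectively, colour-permuting) automorphisms of $\Cay(G;S)$ are affine.
\end{itemize}
\end{defns}

\begin{defn}[{\cite[Ex.~6.5]{HKMM}}]
For a group~$U$ and $\alpha \in \Aut U$, the \emph{semi-wreathed product} $U \wr_\alpha \ZZ_m$ is $U^m \rtimes \langle \widetilde\alpha \rangle$, where
\[ \widetilde\alpha(u_1,\ldots,u_m) = \bigl( \alpha(u_m), u_1, \ldots, u_{m-1} \bigr) . \]
\end{defn}

Our purpose is to simplify the proof of the following theorem.

\begin{thm}[Hujdurovi\'c, Kutnar, Morris and Morris {\cite[Thm.~1.3]{HKMM}}] \label{Main}
\leavevmode
\begin{enumerate}
\item \label{M-order}
Non-CCA groups of order~$n$ exist precisely when $n \ge 8$ and $n$ is a multiple of\/ $4$, of\/ $21$, or of $p^q q$ for some primes $p$ and~$q$, possibly equal \textup(see Corollary~\ref{Orders}\textup).
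\item \label{M-abel}
The non-CCA abelian groups are those with a direct factor $\ZZ_4 \times \ZZ_2$ or $\ZZ_{2^k} \times \ZZ_2 \times \ZZ_2$, where $k \ge 2$ \textup(see Proposition~\ref{Abelian}\textup).
\item Dihedral groups are CCA \textup(see Proposition~\ref{Dihedral}\textup).
\item Apart from $\ZZ_4$, generalized dicyclic groups and semidihedral groups are non-CCA \textup(see Corollary~\ref{EvenEgs}\textup).
\item \label{M-odd}
If $G$ is non-CCA and $|G|$ is odd, then some section \textup(quotient of a subgroup\textup) of~$G$ is either nonabelian of order~$21$, or isomorphic to $U \wr_\alpha \ZZ_m$, with $U$ nontrivial and elementary abelian, and $m > 1$ \textup(see Theorem~\ref{Odd}\textup).
\item Direct factors of CCA groups are CCA. A direct product of two CCA groups need not be CCA \textup(consider $\ZZ_4 \times \ZZ_2$\textup), but it is if their orders are coprime \textup(see Proposition~\ref{Products}\textup).
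\end{enumerate}
\end{thm}

As in \cite{HKMM}, we also obtain \eqref{M-order}, \eqref{M-abel} and~\eqref{M-odd} for the strongly CCA property.

\begin{rems}
\leavevmode
\begin{enumerate}
\item The heart of the theorem is part~\eqref{M-odd}, on which part~\eqref{M-order} depends. Its proof in \cite[Thm.~6.8]{HKMM} is an induction over quotient graphs and subgroups of the colour-preserving automorphism group~$\A$. It examines a minimal normal subgroup, building an auxiliary Cayley graph on it if it is abelian, and tracking cyclic subgroups of dihedral Sylow subgroups if it is not.

Our proof needs no induction and no second graph. It rests on two observations. First, $\A$ is generated by solvable subgroups that share a Sylow $2$-subgroup of~$\A$. This makes $\A$ solvable unless the nonabelian group of order~$21$ is involved (see Proposition~\ref{Solvable}). Second, there is a natural $2$-subgroup~$Q$, such that each generator either normalizes~$Q$ or centralizes its squares. This makes $Q$ elementary abelian, and the section can then be written down (see Proposition~\ref{Section}). These two propositions are independent of Sections \ref{EgSect} and~\ref{EasySect}.

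\item We do not eliminate the classification of finite simple groups. It enters once, through the result on $2$-complements that is also quoted in~\cite{HKMM}. We keep from that paper the idea of finding the section among weight spaces. Squares of automorphisms are used there too, and in \cite[\S2]{MMV}. Dickson's list of subgroups of $\PSL(2,p)$ was applied to the square-free case in~\cite{DHKM}.

\item Little novelty is claimed for the remaining material, which makes the proof of Theorem~\ref{Main} complete. The examples come from~\cite{HKMM}. For abelian groups, and for groups of even square-free order, our arguments are close to the recent ones of Alimirzaei and Morris~\cite{AM} and of Morris~\cite{Morris}, respectively.
\end{enumerate}
\end{rems}

\section{Some non-CCA groups} \label{EgSect}

\begin{lem}[cf.\ {\cite[Prop.~2.5]{HKMM}}] \label{Tau}
A group $G$ is non-CCA if it has a central involution~$\tau$ and a subgroup~$H$, such that
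\begin{itemize}
\item $\tau \in H$ and $|G:H| > 2$, and
\item $G = \langle H, T \rangle$, where $T = \{\, t \in G \mid t^2 = \tau \,\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ multiply the elements of~$H$ by~$\tau$ and fix everything else. Then $\varphi(xh) = \varphi(x)h$ for $h \in H$, and $\varphi(x)^{-1}\varphi(xt) \in \{t, t\tau\} = \{t^{\pm1}\}$ for $t \in T$. So $\varphi$ is colour-preserving for $S = (H \setminus \{e\}) \cup T$. It fixes more than half of~$G$, but not all. It is therefore not affine, because the fixed points of an affine map, if there are any, form a coset of a subgroup.
\end{proof}

\begin{cor} \label{EvenEgs}
Each of these groups is non-CCA:
\begin{enumerate}
\item the generalized dicyclic group $\langle\, A, x \mid x^2 = y,\ x^{-1}ax = a^{-1} \ (a \in A) \,\rangle$, where $y$ is an involution in an abelian group~$A$ of order greater than~$2$;
\item the semidihedral group $\langle\, a, x \mid a^{8n} = x^2 = e,\ xax = a^{4n-1} \,\rangle$, for $n \ge 1$;
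\item $\ZZ_4 \times \ZZ_2$, and $\ZZ_{2^k} \times \ZZ_2 \times \ZZ_2$ for $k \ge 2$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma~\ref{Tau}.

(1) Take $\tau = y$ and $H = \langle y \rangle$. Then $xA \subseteq T$.

(2) Take $\tau = a^{4n}$ and $H = \langle x, \tau \rangle$. Then $ax \in T$.

(3) The first group is the case $A = \ZZ_2 \times \ZZ_2$ of~(1). For the second, let $H$ be the factor~$\ZZ_{2^k}$. Then $T$ contains $(2^{k-2},1,0)$ and $(2^{k-2},0,1)$.
\end{proof}

\begin{eg}[{\cite[Ex.~2.4]{HKMM}}] \label{Wreath}
If $p \ge 3$ and $q \ge 2$, then the group $\ZZ_p \wr \ZZ_q$, of order $p^q q$, is non-CCA.
\end{eg}

\begin{proof}
Write the elements as $(x_0,\ldots,x_{q-1};i)$. Right multiplication by the standard generators $a$ and~$b$ adds~$1$ to $x_i$ and to~$i$, respectively. So negating~$x_0$ is colour-preserving for $\{a^{\pm1}, b^{\pm1}\}$. This map moves~$a$, but fixes $e$ and the generators $b$ and $bab^{-1}$, so it is not affine.
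\end{proof}

\begin{eg}[{\cite[Ex.~2.3]{HKMM}}] \label{Fano}
If $G$ is nonabelian and $|G| = 21$, then $G$ is non-CCA.
\end{eg}

\begin{proof}[Proof \textup(following {\cite[\S4]{MMV}}\textup)]
The translates of $\{1,2,4\}$ in~$\ZZ_7$ are the lines of a Fano plane. Realize $G$ as the group of maps $x \mapsto ux + v$ with $u \in \{1,2,4\}$. It acts regularly on the $21$ flags, so a choice of base flag identifies $G$ with the set of flags. Let $S$ consist of the four nontrivial elements that fix the base point or the base line. Then $S$ generates~$G$. Edges of one colour join the flags with a common point, and edges of the other join those with a common line. Hence the whole collineation group $\PSL(3,2)$ is colour-preserving. Being simple, it does not normalize~$G$.
\end{proof}

\section{Direct products, abelian groups and dihedral groups} \label{EasySect}

\begin{notation}
Given a permutation $\varphi$ of~$G$, let $\partial_s(x) = \varphi(x)^{-1} \varphi(xs)$ for $s,x \in G$. Thus $\partial_{st}(x) = \partial_s(x)\,\partial_t(xs)$.
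\end{notation}

\begin{lem}[cf.\ {\cite[Lems.~2.2 and~3.1]{AM}}] \label{Local}
\leavevmode
\begin{enumerate}
\item \label{L-affine}
If $X$ generates~$G$, then $\varphi$ is affine if and only if $\partial_s(xt) = \partial_s(x)$ for all $x \in G$ and $s,t \in X$.
\item \label{L-power}
If $\varphi$ carries $s$ to~$s'$, then $\partial_s(xs) = \partial_s(x)$ for all~$x$. Consequently, $\partial_{s^k}(x) = \partial_s(x)^k$, so $|s| = |s'|$ and $\varphi$ carries $s^k$ to~$(s')^k$.
\item \label{L-square}
Suppose $\varphi$ carries commuting elements $s,t$ to commuting elements $s',t'$. If $\partial_s(xt) \neq \partial_s(x)$ for some~$x$, then $|s| = |t| = 4$, $s^2 = t^2$, and $t \notin \langle s \rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition says that $\partial_s$ is constant for each $s \in X$, which is true for affine maps. Conversely, translate so that $\varphi(e) = e$. The condition gives $\varphi(xs) = \varphi(x)\varphi(s)$ for $x \in G$ and $s \in X$, so $\varphi \in \Aut G$.

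(2) We have $\{\varphi(x), \varphi(xs^2)\} = \{\varphi(xs)\,\partial_s(x)^{\pm1}\}$ and $\varphi(x) = \varphi(xs)\,\partial_s(x)^{-1}$. Hence $\varphi(xs^2) = \varphi(xs)\,\partial_s(x)$.

(3) By~(2), $t \notin \langle s \rangle$. Let $u = \partial_s(x)$ and $v = \partial_t(x)$, so $\partial_s(xt) = u^{-1} \neq u$. From $st = ts$ we get $\partial_t(xs) = vu^{-2} \neq v$. This element must be~$v^{-1}$, so $u^2 = v^2$. Now (2) gives $\varphi(xs^2) = \varphi(xt^2)$, so $s^2 = t^2$. Finally,
\[ u^{-2} = \partial_{s^2}(xt) = \partial_{t^2}(xt) = v^2 = u^2 , \]
so $|s| = |u| = 4$, and then $|t| = 4$.
\end{proof}

\begin{prop} \label{Products}
If $G_1 \times G_2$ is CCA, then so are $G_1$ and~$G_2$. The converse holds when $|G_1|$ and $|G_2|$ are coprime.
\end{prop}

\begin{proof}
If $\varphi$ is colour-preserving on $\Cay(G_1;S_1)$, and $S_2$ generates~$G_2$, then $\varphi \times \mathrm{id}$ is colour-preserving for $S_1 \cup S_2^{\pm1}$. By Lemma~\ref{Local}\eqref{L-affine}, it is affine only if $\varphi$ is.

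Now suppose the factors are CCA and have coprime orders, and let $\varphi$ be colour-preserving on $\Cay(G_1 \times G_2; S)$. The two components of an element are powers of that element, so Lemma~\ref{Local}\eqref{L-power} lets us assume $S \subseteq G_1 \cup G_2$. We check that $\partial_s(xt) = \partial_s(x)$ for $s,t \in S$. If $s$ and~$t$ lie in different factors, this follows from Lemma~\ref{Local}\eqref{L-square}. If both lie in~$G_i$, it holds because $y \mapsto \varphi(x)^{-1}\varphi(xy)$ is a colour-preserving automorphism of $\Cay(G_i; S \cap G_i)$, and is therefore affine.
\end{proof}

\begin{prop} \label{Abelian}
An abelian group~$G$ is non-CCA if it has a direct factor $\ZZ_4 \times \ZZ_2$ or $\ZZ_{2^k} \times \ZZ_2 \times \ZZ_2$, with $k \ge 2$. Otherwise, it is strongly CCA.
\end{prop}

\begin{proof}
The first assertion follows from Corollary~\ref{EvenEgs} and Proposition~\ref{Products}.

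For the second, use additive notation, and suppose $\Cay(G;S)$ has a non-affine colour-permuting automorphism. Let $X \subseteq S$ be a minimal generating set. Lemma~\ref{Local} provides $s,t \in X$ of order~$4$, such that $t - s$ has order~$2$. By minimality, $G/\langle X \setminus \{t\} \rangle$ is a nontrivial cyclic $2$-group, so some subgroup~$H$ of index~$2$ contains~$s$ but not~$t$. Thus $G = H \times \langle t - s \rangle$. By symmetry, $s$ also lies outside some subgroup of index~$2$ in~$G$, so $s \notin 2H$.

Decompose $H$ into cyclic factors of prime-power order. Since $s \notin 2H$, some coordinate of~$s$ generates a factor of even order, which must be $\ZZ_4$ or~$\ZZ_2$. In the latter case, there is also a factor $\ZZ_{2^k}$ with $k \ge 2$, because $|s| = 4$. Either way, $G \cong H \times \ZZ_2$ has one of the stated direct factors.
\end{proof}

\begin{prop} \label{Dihedral}
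Dihedral groups are CCA.
\end{prop}

\begin{proof}
Let $\varphi$ be colour-preserving. We check that $\partial_s(xt) = \partial_s(x)$ for $s,t \in S$. If $s$ is a reflection, then $\partial_s$ is constant. If $s$ and~$t$ are rotations, apply Lemma~\ref{Local}\eqref{L-square}, noting that a cyclic group has at most one subgroup of order~$4$. If $s$ is a rotation and $t$ is a reflection, then $ts = s^{-1}t$ gives $t\,\partial_s(xt) = \partial_s(x)^{-1}\,t = t\,\partial_s(x)$.
\end{proof}

\section{Groups of odd order}

\begin{notation}
Until Corollary~\ref{Orders}, fix a connected Cayley graph $\Cay(G;S)$, with $|G|$ odd.
\begin{itemize}
\item $\A$ is its group of colour-preserving automorphisms.
\item $P$ is the stabilizer of the vertex~$e$ in~$\A$.
\item Each $g \in G$ is identified with the translation $x \mapsto gx$. Thus $\A = GP$, and the elements of~$\A$ are all affine if and only if $G$ is normal in~$\A$.
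\end{itemize}
A \emph{$2$-complement} is a subgroup of odd order whose index is a power of~$2$.
\end{notation}

\begin{lem} \label{Basic}
\leavevmode
\begin{enumerate}
\item \label{B-Sylow}
$P$ is a Sylow $2$-subgroup of~$\A$, and $G$ is a $2$-complement.
\item \label{B-core}
No nontrivial subgroup of~$P$ is normalized by~$G$.
\item \label{B-solv}
$\langle P, s \rangle$ is solvable, for each $s \in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) (Cf.\ \cite[Lem.~6.3]{HKMM}.) An element of odd order in~$\A$ that fixes a vertex~$x$ preserves each set $\{xs^{\pm1}\}$, so it fixes all neighbours of~$x$. By connectivity, it is trivial. Hence $P$ is a $2$-group, and its index is~$|G|$.

(2) Such a subgroup fixes~$e$, and hence fixes every vertex, since $G$ is transitive.

(3) Both $P$ and~$s$ preserve the cycle of colour $\{s^{\pm1}\}$ through~$e$. So $\langle P, s \rangle$ has a homomorphism to a dihedral group, with kernel contained in~$P$.
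\end{proof}

We quote two facts about simple groups. The first relies on their classification.

\begin{thm} \label{Simple}
\leavevmode
\begin{enumerate}
\item \textup(\cite{AW}, \cite[Thm.~1.3]{MW}\textup) A nonabelian simple group with a $2$-complement is isomorphic to $\PSL(2,p)$, for a Mersenne prime $p \ge 7$.
\item \textup(Dickson, see \cite[II.8.27]{Huppert}\textup) For a Mersenne prime $p > 7$, the Sylow $2$-subgroups of\/ $\PSL(2,p)$, which are dihedral of order $p+1$, are maximal subgroups.
\end{enumerate}
\end{thm}

\begin{prop} \label{Solvable}
If $G$ has no nonabelian section of order~$21$, then $\A$ is solvable.
\end{prop}

\begin{proof}
If not, some quotient $\overline{\A}$ has a normal subgroup $M = L_1 \times \cdots \times L_r$, where $r \ge 1$ and each $L_i$ is nonabelian simple. A Hall subgroup meets any subnormal subgroup in a Hall subgroup. So $\overline G \cap L_i$ is a $2$-complement of~$L_i$, and $D_i = \overline P \cap L_i$ is a Sylow $2$-subgroup. The $2$-complements of $\PSL(2,7)$ are nonabelian of order~$21$, so Theorem~\ref{Simple} shows that $D_i$ is a nontrivial maximal subgroup of~$L_i$.

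By projecting to the factors, we see that $D = D_1 \times \cdots \times D_r$ lies in no larger solvable subgroup of~$M$. Therefore Lemma~\ref{Basic}\eqref{B-solv} gives
\[ \langle \overline P, \overline s \rangle \cap M = D \quad \text{for every $s \in S$.} \]
Thus $D$ is normalized by the groups $\langle \overline P, \overline s \rangle$, which generate~$\overline{\A}$. So $D_1$ is normal in the simple group~$L_1$, which is absurd.
\end{proof}

For the solvable case, we need two textbook facts:
\begin{itemize}
\item[(F)] The Fitting subgroup (the largest nilpotent normal subgroup) of a solvable group contains its own centralizer \cite[Thm.~6.1.3]{Gorenstein}.
\item[(B)] A nontrivial automorphism of a $p$-group~$R$, of order prime to~$p$, acts nontrivially on the elementary abelian Frattini quotient $R/\Phi(R)$ \cite[Thm.~5.1.4]{Gorenstein}.
\end{itemize}

\begin{prop} \label{Section}
If $\A$ is solvable and $G$ is not normal in~$\A$, then $G$ has a section $U \wr_\alpha \ZZ_m$, with $U$ nontrivial and elementary abelian, and $m > 1$.
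\end{prop}

\begin{proof}
Let
\begin{itemize}
\item $N$ be the largest normal subgroup of odd order in~$\A$, so $N$ is a proper subgroup of the $2$-complement~$G$,
\item $K/N$ be the Fitting subgroup of $\A/N$, which is a $2$-group by the choice of~$N$, and
\item $Q = P \cap K$, so $K = N \rtimes Q$, and the $K$-orbit of the vertex~$e$ is~$N$.
\end{itemize}

\medskip\noindent\textbf{Step 1.} \emph{$Q$ is normalized by $S \setminus N$, and is elementary abelian.}
Let $\varphi \in Q$ and $s \in S$.
\begin{itemize}
\item Suppose $s \notin N$. The element $s^{-1} \varphi s$ of~$K$ sends $e$ to $e$ or~$s^{-2}$. Since $|s|$ is odd, $s^{-2} \notin N$. So $s^{-1} \varphi s$ fixes~$e$, and belongs to~$Q$.
\item Suppose $s \in N$. Then $\varphi s \varphi^{-1} \in N$ is a translation, and it sends $e$ to~$s^{\pm1}$. So $\varphi s \varphi^{-1} = s^{\pm1}$, and $s$ commutes with~$\varphi^2$.
\end{itemize}
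In both cases, $s$ normalizes $\langle\, \varphi^2 \mid \varphi \in Q \,\rangle$. By Lemma~\ref{Basic}\eqref{B-core}, this subgroup is trivial.

\medskip\noindent\textbf{Step 2.} \emph{Any $s \in S \setminus N$ yields the required section.}
Since $|s|$ is odd, $s \notin K$. So (F), applied to $\A/N$, provides $\varphi \in Q$, such that the element $\psi = \varphi^{-1} s^{-1} \varphi s$ of~$Q$ is nontrivial. The Fitting subgroup of~$\A$ has odd order, by Lemma~\ref{Basic}(\ref{B-Sylow},\ref{B-core}), so it lies in~$N$. By (F) and~(B), it has a Sylow subgroup~$R$, such that $\psi$ acts nontrivially, by conjugation, on $V = R/\Phi(R)$.

Commuting involutions can be simultaneously diagonalized in odd characteristic. So $V$ is the direct sum of weight spaces~$V_\chi$, where $Q$ acts on~$V_\chi$ by the homomorphism $\chi \colon Q \to \{\pm1\}$. Since $s$ normalizes~$Q$, it permutes these spaces. Choose $U = V_\chi \neq 0$ with $\chi(\psi) = -1$. Then $\chi(s^{-1} \varphi s) \neq \chi(\varphi)$, so the $\langle s \rangle$-orbit of~$U$ has length $m > 1$. Let $W$ be the direct sum of the $m$ spaces in this orbit. Their weights are nontrivial, so $Q$ fixes no nonzero vector of~$W$.

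Let $\overline s$ be the image of~$s$ in $G/\Phi(R)$. If $\overline s^{\,j} \in W$, then $s^j \in N$, so $[s^j, Q] \subseteq N \cap Q = \{e\}$, which forces $\overline s^{\,j}$ to be trivial. Hence $G/\Phi(R)$ contains the semidirect product $W \rtimes \langle \overline s \rangle$. Identify the summands of~$W$ with~$U$ by means of $e, s, \ldots, s^{m-1}$. Then $s$ acts on $W = U^m$ as~$\widetilde\alpha$, where $\alpha$ is the action of~$s^m$ on~$U$. Factoring out the centralizer of~$W$ in $\langle \overline s \rangle$ leaves $U \wr_\alpha \ZZ_m$.
\end{proof}

\begin{thm} \label{Odd}
If a group $G$ of odd order has neither kind of section listed in Theorem~\ref{Main}\eqref{M-odd}, then $G$ is CCA. Moreover, every CCA group of odd order is strongly CCA.
\end{thm}

\begin{proof}
For the first assertion, Propositions \ref{Solvable} and~\ref{Section} show that $G$ is normal in~$\A$, for every~$S$. For the second (cf.\ \cite[Prop.~6.4]{HKMM}), a normal $2$-complement is characteristic. Colour-permuting automorphisms normalize~$\A$, so they normalize~$G$.
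\end{proof}

\begin{cor} \label{Orders}
If $n \ge 8$ and $n$ is a multiple of\/ $4$, $21$, or $p^q q$ \textup(with $p$ and~$q$ prime\textup), then some group of order~$n$ is non-CCA. For all other~$n$, every group of order~$n$ is strongly CCA.
\end{cor}

\begin{proof}
If $4 \mid n$ and $n \ge 8$, use a dicyclic group of order~$n$ (see Corollary~\ref{EvenEgs}). This includes the case $p = 2$. For the other listed orders, take the direct product of Example~\ref{Wreath} or~\ref{Fano} with a cyclic group (see Proposition~\ref{Products}).

Now suppose $n = |G|$ is not listed. Proposition~\ref{Abelian} covers $n = 4$, so we may assume that $n$ has no divisor $4$, $21$, or~$p^q q$.

\medskip\noindent\textbf{Case 1.} \emph{Assume $n$ is odd.}
If $p$ and~$q$ are primes dividing $|U|$ and~$m$, respectively, then $p^q q$ divides $|U \wr_\alpha \ZZ_m|$. So Theorem~\ref{Odd} applies.

\medskip\noindent\textbf{Case 2.} \emph{Assume $n$ is even} (cf.\ \cite[\S2]{Morris}).
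Having no divisor $4$ or~$2p^2$, the number $n$ is square-free. So $G$ is solvable \cite[Cor.~9.4.1]{Hall}. Since $n/2$ is odd, $G$ has a subgroup~$H$ of index~$2$, which is strongly CCA by Case~1.

Let $\varphi$ be a colour-permuting automorphism of $\Cay(G;S)$, translated so that $\varphi(e) = e$. By Lemma~\ref{Local}\eqref{L-power}, we may replace $S$ with the set of all powers of its elements that have prime order. Then $T = S \setminus H$ is the nonempty set of involutions in~$S$. For $t \in T$, we have $t' \in T$ and $\varphi(xt) = \varphi(x)\,t'$ for all~$x$. The elements
\[ s, \quad tst, \quad tu \qquad (s \in S \cap H, \ \ t,u \in T, \ \ \text{with $t \neq u$ in the last product}) \]
form a symmetric generating set of~$H$, by Schreier's lemma, and $\varphi$ carries them to $s'$, $t's't'$, and~$t'u'$. So $\varphi$ restricts to a colour-permuting automorphism~$\alpha$ of a connected Cayley graph of~$H$. Hence $\alpha \in \Aut H$.

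By Lemma~\ref{Local}\eqref{L-affine}, it remains to show that $\partial_s$ is constant for $s \in S \cap H$. Fix $t \in T$. For $h \in H$, we have $\varphi(ht) = \alpha(h)\,t'$, so
\[ \partial_s(h) = \alpha(s) \quad \text{and} \quad \partial_s(ht) = t'\,\alpha(tst)\,t' . \]
If these values differ, they are mutually inverse. This means that $s$ is inverted by the automorphism $\gamma = \alpha^{-1} c_{t'} \, \alpha \, c_t$ of~$H$, where $c_g$ denotes conjugation by~$g$. Let $C$ be the factor of the derived series of~$H$ in which $s$ represents a nontrivial element. It is abelian of square-free order, hence cyclic, so $\Aut C$ is abelian. Therefore $\gamma$ acts on~$C$ as $c_{t't}$, which has odd order because $t't \in H$. But an automorphism of odd order cannot invert a nontrivial element of odd order. So $\partial_s$ is constant.
\end{proof}

\end{document}
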